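\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[english]{babel}
\usepackage[all]{xy}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{remark}[defi]{Remark}
\newtheorem{notation}[defi]{Notation}

\theoremstyle{plain}
\newtheorem{theorem}[defi]{Theorem}
\newtheorem{lemma}[defi]{Lemma}

\title{Models of torsors and N\'eron blow-ups along a section}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a regular integral relative curve over a discrete valuation ring, with a section. Antei and Emsalem proved that every finite pointed torsor over the generic fiber of $X$ acquires a model after finitely many N\'eron blow-ups of $X$. We give a short elementary proof of this theorem and of its companion in higher dimension. The proof uses no quotients, no extension of vector bundles, no patching theorem and no limit theorem. It needs no assumption on the dimension or the singularities of $X$, and the model of the structure group can be prescribed.
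\end{abstract}
\maketitle

\textbf{Mathematics Subject Classification. Primary: 14L30, 14L15.}\\\indent
\textbf{Key words:} torsors, models, N\'eron blow-ups, quasi-finite group schemes.

\tableofcontents

\section{Introduction}

\subsection{Aim and scope}
Let $S$ be the spectrum of a discrete valuation ring $R$ with fraction field $K$, let $X$ be a flat $S$-scheme of finite type, and let $Y\to X_\eta$ be a torsor over its generic fiber under a finite $K$-group scheme $G$. One would like $Y$ to be the generic fiber of a torsor over $X$. This can fail, and the positive results need hypotheses on $R$ and $X$, and often an extension of scalars. They are due to Grothendieck for constant groups of order prime to the residue characteristic $p$ (\cite{SGA1}, Expos\'e X), to Raynaud for groups of order $p$ (\cite{Ray3}, \S 3), to Tossici and to Antei for commutative groups (\cite{Tos}, \cite{Ant1}) and to Antei for solvable ones (\cite{Ant2}). See \cite{AC} and \cite{Me} for later work.

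Antei and Emsalem showed that no condition on $G$ is needed if the special fiber of $X$ is allowed to change. When $X$ is regular and integral of dimension $2$ and $Y$ is pointed over a section $x$, the torsor $Y$ extends, under a quasi-finite flat group scheme, after finitely many N\'eron blow-ups of $X$ (\cite{AE}, Theorem 3.7; a result of this kind had been announced in \cite{Ant3}). They also treated smooth schemes of any dimension (\cite{AE}, Theorem 3.8). Their proof embeds $Y$ in a $GL_d$-torsor, extends the latter by the theory of reflexive sheaves, and obtains the new model of $X_\eta$ as a quotient of the closure of $Y$. The existence of this quotient rests on theorems of Raynaud and Anantharaman (\cite{Ray0}, \cite{Ana}). A theorem of Waterhouse and Weisfeiler (\cite{WW}) then identifies it with an iterated N\'eron blow-up.

In this paper we prove both theorems without these tools. We blow up the closed point of the section, lift the section, and repeat. After finitely many steps a finitely generated ring of functions on $Y$ gives an equivariant model which is a torsor \emph{over the section} (Lemma \ref{lemModel}). Its pullback to any later step is a torsor on both fibers, because the new special fiber maps to a point of the section. It remains to see that this pullback eventually has no $R$-torsion, and this follows from one diagram (Lemma \ref{lemFlat}). Beyond basic commutative algebra, the construction uses only the fiberwise criterion of flatness. The precise statements are in \S\ref{secModel}.

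Blowing up repeatedly along a section is a classical device in N\'eron's smoothening (\cite{BLR}, Chapter 3), and two earlier applications of it to torsors are close to ours. Antei and Esquivel (\cite{AEs}, Lemma 3.2) treat the case where $X$ is affine and the $GL_d$-torsor induced by $Y$ is trivial, by computing with the equations of $Y$ in $GL_{d,X_\eta}$. The idea of blowing up until the special fiber of the torsor becomes constant, and then checking flatness on fibers, is theirs. Liu (\cite{Liu}, \S 3), who traces the idea of dilation to Quillen \cite{Qui}, extends pointed torsors over an affine line after rescaling the coordinate. That proof patches torsors over the limit of all the rescalings, by a theorem on pushouts of algebraic stacks, and then descends to a finite stage. Our contribution consists of Lemmas \ref{lemFlat} and \ref{lemModel}, which apply to every $X$ and take the place of the equations in the first argument and of the patching and descent in the second. The principle behind Lemma \ref{lemFlat}, killing a finitely generated $\Tor_1$ by base change, is familiar from the proof of \cite{EGA}, 11.2.6, although that theorem is not used.

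\subsection{Notations and conventions}
Throughout, $R$ is a discrete valuation ring with uniformizer $\pi$, fraction field $K$ and residue field $k$. The generic and closed points of $S=\Spec R$ are $\eta$ and $s$. For an $R$-module $M$ we put $M_K=M\otimes_RK$. Recall that $M$ is flat if and only if it is torsion-free, and then $M\subseteq M_K$. A \emph{model map} is an $S$-morphism which is an isomorphism on generic fibers. Quasi-finite morphisms are of finite type.

All group schemes are affine and of finite type over their base. Let $G_0$ be a flat $S$-group scheme acting on the right on a scheme $T$. An invariant morphism $T\to V$ is a \emph{$G_0$-torsor} if it is faithfully flat and quasi-compact and $T\times_SG_0\to T\times_VT$ is an isomorphism. By descent it is then affine and of finite presentation. A torsor is \emph{pointed} over a rational point of $V$ if a rational point of $T$ above it is given.

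\section{Existence of a model}

\subsection{N\'eron blow-ups and flatness}\label{secFlat}
Let $X$ be a flat $S$-scheme, locally of finite type. We recall from \cite{BLR}, \S 3.2, that the \emph{N\'eron blow-up} of $X$ at a closed subscheme of $X_s$ is an affine model map $X'\to X$ of finite type, with $X'$ flat over $S$. Over an affine open $\Spec A$ on which the center has ideal $\mathfrak c\ni\pi$, it is the spectrum of the subring $A[\pi^{-1}\mathfrak c]$ of $A_K$. In particular $X'_s\to X_s$ factors through the center.

\begin{notation}\label{nota}
Let $X$ be as above and let $x\in X(S)$. Put $X_0=X$ and $x_0=x$. Let $X_{n+1}$ be the N\'eron blow-up of $X_n$ at the $k$-rational point $x_n(s)$, and let $x_{n+1}\in X_{n+1}(S)$ be the lift of $x_n$.

Explicitly, choose an affine open neighborhood $U=\Spec A$ of $x(s)$. It contains $x(S)$, and we can write $A=R[t_1,\dots,t_r]$ with elements $t_i$ vanishing on $x$. By induction on $n$, the preimage of $U$ in $X_n$ is $U_n=\Spec A_n$ and the section $x_n$ has ideal $I_n$, where
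$$A_n=R[t_1/\pi^n,\dots,t_r/\pi^n]\subseteq A_K,\qquad I_n=(t_1/\pi^n,\dots,t_r/\pi^n).$$
Writing $I=I_0$, we have
\begin{equation}\label{eqTower}
A_n=R\oplus I_n,\qquad \pi^{-n}I\subseteq I_n\subseteq I_{n+1},\qquad I_K=\bigcup_n I_n .
\end{equation}
For $n\geq1$ the special fiber of $X_n$ maps to $x(s)$. Hence $X_n$ is the union of the open subschemes $U_n$ and $X_\eta$, which meet in $U_\eta$.
\end{notation}

\begin{lemma}\label{lemFlat}
Let $M$ be an $A$-algebra of finite type such that $M_K$ is flat over $A_K$ and $M/IM$ is flat over $R$. Then $A_n\otimes_AM$ is flat over $R$ for all large $n$.
\end{lemma}

\begin{proof}
We view $R$ and $k$ as $A$-modules through $x$. The module $\Tor_1^A(R,M)\subseteq I\otimes_AM$ is finitely generated over the noetherian ring $M$. It vanishes after inverting $\pi$, since $M_K$ is flat over $A_K$. So it is killed by some power $\pi^c$.

Let $n>c$, and let $u:I\to A_n$ be the $A$-linear map $a\mapsto a/\pi^n$. The commutative diagram with exact rows
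$$\xymatrix{
0\ar[r]& I\ar[r]\ar[d]_{\pi^{n-1}u}& A\ar[r]\ar[d]& R\ar[r]\ar[d]&0\\
0\ar[r]& A_n\ar[r]^{\pi}& A_n\ar[r]& A_n/\pi A_n\ar[r]&0}$$
shows that the composite
$$\Tor_1^A(R,M)\xrightarrow{\ \alpha\ }\Tor_1^A(A_n/\pi A_n,M)\xrightarrow{\ \delta\ }A_n\otimes_AM,$$
where $\delta$ is the connecting map, is the restriction of $\pi^{n-1}(u\otimes1)$. Hence $\delta\alpha=0$.

On the other hand, the image of $\alpha$ generates its target as an $A_n$-module. Indeed $\Tor_1^A(R,M)\to\Tor_1^A(k,M)$ is surjective because $\pi$ is injective on $M/IM$, and
$$\Tor_1^A(A_n/\pi A_n,M)=(A_n/\pi A_n)\otimes_k\Tor_1^A(k,M)$$
because $A\to A_n/\pi A_n$ factors through the field $k$. As $\delta$ is $A_n$-linear, we get $\delta=0$. The image of $\delta$ is the kernel of $\pi$ on $A_n\otimes_AM$, so this module is torsion-free.
\end{proof}

We shall also use the standard fact that torsors can be recognized on fibers.

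\begin{lemma}\label{lemFibers}
Let $g:T\to V$ be a morphism of affine flat $S$-schemes of finite type, invariant under an action on $T$ of a flat $S$-group scheme $G_0$. If $g_\eta$ and $g_s$ are torsors, then $g$ is a $G_0$-torsor.
\end{lemma}

\begin{proof}
Since $T$ is flat over $S$ and $g_\eta$, $g_s$ are flat, $g$ is flat by the fiberwise criterion (\cite{EGA}, 11.3.10). It is also surjective. The morphism $T\times_SG_0\to T\times_VT$ therefore corresponds to a map $\theta$ of torsion-free $R$-modules, which is bijective after inverting $\pi$ and modulo $\pi$. By the first property $\theta$ is injective with torsion cokernel. By the second, $\pi b=\theta(a)$ implies $a=\pi a'$, and then $b=\theta(a')$. So the cokernel is also torsion-free, hence zero.
\end{proof}

\subsection{Construction of a model}\label{secModel}
Whether a torsor extends to some $X_n$ depends only on its fiber at $x_\eta$:

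\begin{theorem}\label{teoMain}
Let $X$ be a flat $S$-scheme, locally of finite type, with a section $x$. Let $G_0$ be a flat $S$-group scheme with generic fiber $G$, and let $Y\to X_\eta$ be a $G$-torsor. Assume that $x_\eta^*Y$ is the generic fiber of a $G_0$-torsor $P\to S$; if $Y$ is pointed over $x_\eta$, this holds with $P=G_0$. Then, for all large $n$, the torsor $Y$ extends to a $G_0$-torsor $Y_0\to X_n$ with $x_n^*Y_0\simeq P$.
\end{theorem}

The assumption on $x_\eta^*Y$ is necessary, as one sees by pulling back along $x_n$. From this statement we shall obtain the theorems of Antei and Emsalem in the following form.

\begin{theorem}\label{teoCurves}
Let $X$ be an integral scheme, flat and of finite type over $S$, with a section $x$. Let $G$ be a finite $K$-group scheme and $Y\to X_\eta$ a $G$-torsor pointed over $x_\eta$. There is a model map $X'\to X$, composed of finitely many N\'eron blow-ups, such that $X'$ is integral, faithfully flat and of finite type over $S$, and $Y$ extends to a torsor over $X'$ under a quasi-finite flat $S$-group scheme.
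\end{theorem}

\begin{theorem}\label{teoSmooth}
Assume that $R$ is Henselian and $k$ is algebraically closed. Let $X$ be a connected scheme, smooth and surjective over $S$. Let $Y\to X_\eta$ be a torsor under an affine $K$-group scheme $G$ of finite type. After replacing $R$ by its integral closure in a finite extension of $K$, there is a model map $X'\to X$, composed of finitely many N\'eron blow-ups, such that $X'$ is connected, smooth and surjective over $S$, and $Y$ extends to a torsor over $X'$ under an affine flat $S$-group scheme $G_0$ of finite type. If $G$ is finite, then $G_0$ is quasi-finite.
\end{theorem}

Theorem \ref{teoCurves} is \cite{AE}, Theorem 3.7, without the hypothesis that $X$ be regular of dimension $2$. Theorem \ref{teoSmooth} contains \cite{AE}, Theorem 3.8. There $X'$ is described by N\'eron blow-ups only for finite $G$, starting from an open $W\subseteq X$ whose complement has codimension at least $3$; here $W=X$ for every $G$.

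The first step is to find a model which is correct over the section.

\begin{lemma}\label{lemModel}
Under the assumptions of Theorem \ref{teoMain}, and with Notation \ref{nota}, there are an integer $m$ and an affine $U_m$-scheme $Z$ of finite type, with an action of $G_0$ over $U_m$, such that $Z_\eta\simeq Y|_{U_\eta}$ and $x_m^*Z\simeq P$ equivariantly.
\end{lemma}

\begin{proof}
Write $G_0=\Spec H$, $P=\Spec C$ and $Y|_{U_\eta}=\Spec B$. Let
$$\rho:B\to B\otimes_KH_K=B\otimes_RH,\qquad \varepsilon:B\to B/I_KB=C_K$$
be the coaction and the restriction to the fiber over $x_\eta$. Choose a finitely generated $R$-subalgebra $D\subseteq B$ with
$$\varepsilon(D)=C,\qquad A_KD=B.$$
As generators one can take lifts of generators of the $R$-algebra $C$, together with generators of the $A_K$-algebra $B$ multiplied by a large power of $\pi$. Put
$$B_m=A_mD=D+I_mD\subseteq B.$$
This is an $A_m$-algebra of finite type with $(B_m)_K=B$. By \eqref{eqTower}, $\ker\varepsilon=I_KD$ is the increasing union of the $D$-modules $I_mD$. We claim that $Z=\Spec B_m$ works for all large $m$.

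The ideal $D\cap\ker\varepsilon$ of $D$ is finitely generated, so it lies in $I_mD$ for large $m$. Then $B_m\cap\ker\varepsilon=I_mD=I_mB_m$, and $\varepsilon$ induces an isomorphism $B_m/I_mB_m\simeq C$.

As $H$ is flat, the $B_m\otimes_RH$ are subrings of $B\otimes_RH$. As $\varepsilon$ is equivariant, $\varepsilon\otimes1$ maps $\rho(D)$ into $C\otimes_RH$. Therefore
$$\rho(D)\subseteq(D+\ker\varepsilon)\otimes_RH=\bigcup_m B_m\otimes_RH.$$
Since $D$ is finitely generated, $\rho(D)\subseteq B_m\otimes_RH$ for large $m$. Since $\rho$ is $A_K$-linear, it then restricts to a coaction $B_m\to B_m\otimes_RH$ over $A_m$. Both identifications are equivariant by construction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teoMain}]
Take $m$ and $Z$ as in Lemma \ref{lemModel}, and for $n>m$ put $T=Z\times_{U_m}U_n$. The generic fiber of $T\to U_n$ is the torsor $Y|_{U_\eta}$. Its special fiber is the torsor $P_s\times_k(U_n)_s$, because $(U_n)_s\to U_m$ factors through the point $x_m(s)$. By Lemma \ref{lemFlat}, applied to $(U_m,x_m)$ in place of $(U,x)$, the scheme $T$ is flat over $S$ for large $n$. By Lemma \ref{lemFibers} it is then a $G_0$-torsor over $U_n$, and $x_n^*T=x_m^*Z\simeq P$. Gluing $T$ and $Y$ over $U_\eta$ gives the required torsor over $X_n=U_n\cup X_\eta$.
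\end{proof}

\begin{proof}[Proof of Theorem \ref{teoCurves}]
Every affine $K$-group scheme $G$ of finite type is a closed subgroup of some $GL_{d,K}$ (\cite{Wat}, \S 3.4). As in \cite{AE}, let $G_0=\Spec H$ be its schematic closure in $GL_{d,R}$, which is a flat $S$-group scheme with generic fiber $G$. Since $H$ is torsion-free, elements which are linearly independent modulo $\pi$ are linearly independent over $K$. Thus $\dim_kH/\pi H\leq\dim_KH_K$, and $G_0$ is quasi-finite when $G$ is finite.

Apply Theorem \ref{teoMain} with $P=G_0$, and put $X'=X_n$. This scheme is flat and of finite type over $S$, and surjective over $S$ because it has a section. It is integral because it is flat over $S$ with integral generic fiber.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teoSmooth}]
The fiber $X_s$ has a $k$-point, which lifts to a section $x$ because $X$ is smooth and $R$ is Henselian (\cite{EGA}, 18.5.17). The scheme $X$ is regular and connected, hence integral. So $X_\eta$ is connected and has a rational point, and is therefore geometrically connected (\cite{EGA}, 4.5.13).

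The nonempty $K$-scheme of finite type $x_\eta^*Y$ has a point over a finite extension $K'$ of $K$. The integral closure of $R$ in $K'$ is a Dedekind ring by the Krull--Akizuki theorem, and it is local because $R$ is Henselian. After base change to this discrete valuation ring, $Y$ is pointed over $x_\eta$ and $X_\eta$ is still connected.

Take $G_0$ and $X'=X_n$ as in the previous proof. The N\'eron blow-up of a smooth $S$-scheme at a center smooth over $k$ is smooth (\cite{BLR}, \S 3.2, Proposition 3), so $X'$ is smooth over $S$. It has a section, and it is connected because its generic fiber is dense and connected.
\end{proof}

\begin{remark}
For a pointed torsor, Theorem \ref{teoMain} allows any flat model $G_0$ of $G$, with no extension of scalars. So $G_0$ can be taken finite whenever $G$ has a finite flat model. If $G$ is \'etale, $G_0$ can be taken \'etale: write $K[G]=K\times L$, the first factor corresponding to the identity, and take $G_0=\Spec(R\times L)$.
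\end{remark}

\end{document}
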